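\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Hu}{\mathrm H}
\newcommand{\tH}{\widehat{\mathrm H}}
\newcommand{\tHH}{\widehat{\mathrm{HH}}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
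\newcommand{\ZZ}{\mathcal Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ub}{\overline U}

\title[Surface operations on Tate-Hochschild cochains]{Surface operations of all genera on the Tate-Hochschild cochain complex of a group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. We extend the Batalin-Vilkovisky structure on the Tate-Hochschild cohomology of $kG$ to a cyclic action, on the Tate-Hochschild cochain complex, of a chain model for the operad of Riemann surfaces of all genera. The operation of every homology class of every mapping class group is computed in terms of the additive decomposition. The Tate cochain complex of $G$ is a cyclic subalgebra in genus zero, but in general in no higher genus. Over a field of odd characteristic dividing $|G|$, the action is homotopically non-trivial in every genus.
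\end{abstract}

\maketitle

\section*{Introduction}

The Hochschild cohomology of a symmetric algebra $A$ is a Batalin-Vilkovisky (BV) algebra. By Getzler's theorem \cite{Ge}, this means that it is acted on by the homology of the moduli spaces of genus zero Riemann surfaces with parametrized boundary. The action lifts to the complex level \cite{Ka,TZ,BR}, and it extends to surfaces of any genus \cite{Co,WW}.

The Tate-Hochschild cohomology $\tHH^*(A,A)$ is computed by a complex $\D^*(A,A)$ in which the Hochschild chains are spliced to the Hochschild cochains. Unlike either half, this complex is self-dual. Wang \cite{Wa} proved Deligne's conjecture for Tate-Hochschild cohomology. Rivera and Wang \cite{RW} constructed a cyclic $A_\infty$-structure on $\D^*(A,A)$, whose product is part of a BV structure on cohomology.

For the group algebra of a finite group $G$ there is an additive decomposition
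$$\tHH^*(kG,kG)\simeq\bigoplus_x\tH^*(C_G(x),k),$$
indexed by the conjugacy classes of $G$. The product was expressed in these terms by Nguyen \cite{Ng}, following Siegel and Witherspoon \cite{SW}. Liu, Wang and Zhou \cite{LWZ} determined the BV-operator. They proved that $\tH^*(G,k)$ is a BV subalgebra and that the Tate cochain complex $\widehat C^*(G,k)$ is a cyclic $A_\infty$-subalgebra of $\D^*(kG,kG)$. They also conjectured that the framed little $2$-discs act on $\D^*(kG,kG)$ and preserve $\widehat C^*(G,k)$ \cite[Remark 6.7]{LWZ}. Later, Benson, Kessar and Linckelmann \cite{BKL} found a group-theoretic description of the BV-operator in positive degrees, and the $A_\infty$-structure was transferred to the additive decomposition in \cite{Bi}. Tate-Hochschild complexes of Calabi-Yau categories are studied in \cite{GGW}, where higher operations are left open.

\medskip
{\it Our goal is to extend the results of \cite{LWZ} to surfaces of every genus, at the complex level and compatibly with the duality, and to show that the extension is non-trivial.}
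\medskip

Let $\M$ be the cyclic operad of connected Riemann surfaces with parametrized boundary. We prove the following; in (i)--(iii), $k$ is any commutative ring.
\begin{enumerate}[(i)]
\item There is a cyclic dg operad $\OO=\bigoplus_{g\ge0}\OO_g$, with a surjective quasi-isomorphism onto $C_*(\M;k)$, over which $\D^*(kG,kG)$ is a cyclic algebra (cf.\ Theorem \ref{action}).
\item The complex $\widehat C^*(G,k)$ is a cyclic subalgebra for the genus zero part $\OO_0$, and the induced structure comes from a cyclic $E_\infty$-structure (cf.\ Theorem \ref{sub}). The conjecture above is a special case of (i) and (ii).
\item One formula in restrictions, cup products and corestrictions gives the operation of every class in $\Hu_*(\M;k)$ (cf.\ Theorem \ref{formula}). The product and the BV-operator are the cases of the pair of pants and the annulus.
\item Let $k$ be a field of characteristic $p$. If $p\nmid|C_G(E):E|$ for some elementary abelian $p$-subgroup $E\neq1$, then there is a non-zero power operation in every genus (cf.\ Theorem \ref{power}). The same computation shows that the subalgebra statement in (ii) fails for every $g\ge1$ and every $p$ (cf.\ Corollary \ref{sharp}).
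\item Let $k$ be a field of odd characteristic $p$, let $G$ be any finite group and let $g\ge1$. Then $\D^*(kG,kG)$ is quasi-isomorphic to an $\OO$-algebra on which $\OO_g$ acts by zero if and only if $p\nmid|G|$ (cf.\ Corollary \ref{odd}).
\end{enumerate}
For $p=2$ we prove the non-triviality in (v) only when some $C_G(E)$ is $2$-nilpotent; this includes all non-trivial $2$-groups. We compare our structure with that of \cite{LWZ} through the pairing and the BV algebra. We neither use nor compare the higher product $m_3$ of \cite{RW,LWZ}.

The operations are modelled on those defined by Chataur and Menichi \cite{CM} on the homology of the free loop space of $BG$. The description of $G$-bundles by fundamental groupoids is that of Hepworth and Lahtinen \cite{HL}. An $E_\infty$-structure on Tate cochains was built by Langer \cite{Lg} from acyclic complexes of maps between resolutions, and we use the same idea. What makes our construction cyclic is that the non-negative part of the complete resolution is its own orthogonal complement. Non-zero higher operations for $BG$ were found in \cite{HL,Lah} in characteristic $2$, for families of graphs rather than surfaces. For manifolds, by contrast, the operations of stable classes vanish \cite{Ta}.

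Section 1 fixes notation, and Section 2 constructs the action. Sections 3 and 4 treat the subalgebra and the additive decomposition. Sections 5 and 6 contain the two non-vanishing theorems. Appendix A proves a fact on configuration spaces.

\section{Reminder on Tate-Hochschild cochains and cyclic operads}

Throughout, $G$ is a finite group and $k$ is a commutative ring. Complexes are graded cohomologically, and the Koszul sign rule is understood. We write $\Map_K$ for $K$-equivariant maps.

\subsection{The Tate-Hochschild cochain complex}
Let $I$ be the $k$-dual of the normalized bar resolution of the trivial $kG$-module. Each $I^i$ is finitely generated and free over $kG$, and $k\to I$ is a homotopy equivalence over $k$. Let $1\in I^0$ be the image of $1\in k$. Put
$$Q^i=I^i,\qquad Q^{-1-i}=\Hom_k(I^i,k)\qquad(i\ge0).$$
Evaluation defines a $G$-invariant symmetric perfect pairing $\omega\colon Q\otimes Q\to k[1]$. Extend the differential of $I$ by $d\varphi=\varphi(1)\cdot1$ on $Q^{-1}$, and in lower degrees by requiring that $\omega$ be a chain map. Then $Q$ is the dual of the standard complete resolution. It is contractible over $k$, and $I^\perp=I$. For $H\le G$, the complexes $I^H$ and $Q^H$ compute $\Hu^*(H,k)$ and $\tH^*(H,k)$.

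Let $G$ act on itself by conjugation, and put
$$\D=\Map_G(G,Q)=\widehat C^*(G,{}_ckG).$$
This complex is isomorphic to $\D^*(kG,kG)$ \cite[Proposition 4.8]{LWZ}. Up to signs depending only on the degree, a Hochschild cochain $\phi$ corresponds to the group cochain $\phi(g_1,\dots,g_m)(g_1\cdots g_m)^{-1}$, and a Hochschild chain $(g_0,\dots,g_m)$ to the group chain $(g_1,\dots,g_m)$ with coefficient $g_1\cdots g_mg_0$. The Hochschild cochains form the subcomplex $\Map_G(G,I)$.

Evaluation at representatives $x$ of the conjugacy classes gives the additive decomposition $\D\simeq\bigoplus_xQ^{C_G(x)}$. We write $\gamma_x$ for the inclusion of a summand. The summand at $x=1$ is $\widehat C^*(G,k)=Q^G$.

Let $K$ be a finite group and $f$ an invariant linear form on a free $kK$-module. An invariant element $m$ is a norm $N_Km'$, and $f(m')$ depends only on $m$. We denote this value by $f(m)/|K|$. The pairing of \cite{LWZ} becomes
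\begin{equation}\label{pairing}
\langle a,b\rangle=\sum_{x\in G}\omega\big(a(x),b'(x^{-1})\big),\qquad\text{where } b=N_Gb',\quad b'\in\Map(G,Q).
\end{equation}
It is symmetric and perfect.

\subsection{Cyclic operads}
A cyclic operad \cite{GK} has components $\mathcal P((S))$, functorial in bijections of non-empty finite sets $S$. It has compositions
$$\mathcal P((S))\otimes\mathcal P((S'))\to\mathcal P((S'')),\qquad S''=(S\setminus\{i\})\sqcup(S'\setminus\{j\})\ne\emptyset .$$
The underlying operad is $\mathcal P(n)=\mathcal P((\{0,\dots,n\}))$, with output $0$.

Let $V$ be a complex of finitely generated free $k$-modules with a symmetric perfect pairing into $k[1]$. The pairing identifies $\Hom(V^{\otimes n},V)$ with $\Hom(V^{\otimes(n+1)},k[1])$. This makes $\End_V((S))=\Hom(V^{\otimes S},k[1])$ a cyclic operad. A \emph{cyclic $\mathcal P$-algebra} is such a complex with a morphism of cyclic operads $\mathcal P\to\End_V$.

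Let $\M_g((S))$ be the moduli space of compact connected Riemann surfaces of genus $g$ whose boundary circles are labelled by $S$ and have positive analytic parametrizations \cite{Se}. Annuli of width zero are admitted, to provide a unit. Sewing makes $\M=\coprod_g\M_g$ a cyclic operad. The space $\M_g((S))$ is a $K(\Gamma,1)$ for the mapping class group $\Gamma$ fixing the boundary pointwise, and $\Gamma$ has a finite classifying space. The operad $\M_0$ is weakly equivalent to the framed little $2$-discs operad \cite{Ge}.

\section{Lifting the surface operations to the complex level}

Let $\F((S))\subset\End_Q((S))$ consist of the forms that vanish on $I^{\otimes S}$. Since $I^\perp=I$, for any choice of output we have
$$\F(n)=\{f\colon Q^{\otimes n}\to Q\mid f(I^{\otimes n})\subset I\}.$$
The first description is symmetric and the second is closed under composition. Thus $\F$ is a cyclic suboperad of $\End_Q$. The group $G^S$ acts on $\F((S))$. A composite along $i$ and $j$ does not change if the same element of $G$ acts in the slots $i$ and $j$.

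If $f\in\F(n)$ is a cocycle of degree zero, then $f(1,\dots,1)=\lambda(f)\cdot1$ for a scalar $\lambda(f)$. This scalar is multiplicative under composition. It also does not depend on the choice of output. Indeed, choose $e\in Q^{-1}$ with $de=1$, and let $t_s\in Q^{\otimes S}$ have $e$ in slot $s$ and $1$ elsewhere. The scalar for the output $s$ is the value of the form $f$ on $t_s$. For $s\neq s'$, the difference $t_s-t_{s'}$ is, up to sign, the differential of the tensor with $e$ in both slots.

\begin{Lem}\label{acyclic}
Let $X$ be a finite $G$-set, and let $G$ act diagonally on $\F(n)$. Then evaluation at $1^{\otimes n}$ is a quasi-isomorphism $\Map_G(X,\F(n))\to\Map_G(X,I)$.
\end{Lem}

\begin{proof}
The map is the composite of the restrictions
$$\Map_G(X,\F(n))\to\Hom_{kG}(kX\otimes I^{\otimes n},I)\to\Hom_{kG}(kX,I).$$
The first is onto, since $I$ is a summand of $Q$ as a graded $kG$-module. Its kernel is $\Hom_{kG}(kX\otimes(Q^{\otimes n}/I^{\otimes n}),Q)$. The subcomplexes $I^{\otimes j}\otimes Q^{\otimes(n-j)}$ give this kernel a finite filtration with quotients of the form
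$$\Hom_{kG}((Q/I)\otimes L,Q)=\Hom_{kG}(Q/I,\Hom_k(L,Q)).$$
These are acyclic, because $\Hom_k(L,Q)$ is acyclic and $Q/I$ is a bounded above complex of free $kG$-modules.

The second restriction is onto, since each $I^j$ is coinduced and $k\to I^{\otimes n}$ splits over $k$. Its kernel is $\Hom_{kG}(L,I)$, where $L=kX\otimes(I^{\otimes n}/k)$ is contractible over $k$. Each $\Hom_{kG}(L,I^j)$ is acyclic and $I$ is bounded below, so this kernel is acyclic too.
\end{proof}

Let $\Sigma\in\M((S))$. The boundary circle labelled $s$ is a loop $c_s$ based at a point $p_s$. Let $Y_\Sigma$ be the finite set of functors to $G$ from the fundamental groupoid of $\Sigma$ on the objects $p_s$, $s\in S$. Its elements are the principal $G$-bundles on $\Sigma$ trivialized at these points. The group $G^S$ acts by $(gy)(c)=g_sy(c)g_t^{-1}$, for a path $c$ from $p_s$ to $p_t$. Put $h_s(y)=y(c_s)$.

Suppose that $S=\{0,\dots,n\}$. Choose a path from $p_0$ to each other $p_s$, and let $X_\Sigma\simeq\Hom(\pi_1(\Sigma,p_0),G)$ be the set of functors that are trivial on these paths. Then
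\begin{equation}\label{induced}
Y_\Sigma=G^S\times_GX_\Sigma .
\end{equation}
In particular, the product of all but one of the factors of $G^S$ acts freely.

If $\Sigma''$ is obtained by sewing circle $i$ of $\Sigma$ to circle $j$ of $\Sigma'$, then van Kampen's theorem gives
\begin{equation}\label{glue}
Y_{\Sigma''}=\{(y,y')\in Y_\Sigma\times Y_{\Sigma'}\mid h_i(y)h_j(y')=1\}/G .
\end{equation}
Here $G$ acts freely, by changing the trivialization at $p_i=p_j$.

\begin{Def}\label{defZ}
Let $\ZZ(\Sigma)$ be the following subcomplex of $\Map_{G^S}(Y_\Sigma,\F((S)))$. It contains everything in negative degrees and is zero in positive degrees. In degree zero it consists of the cocycles $z=(z_y)_y$ for which $\lambda(z_y)$ is independent of $y$. The common value defines a chain map $\lambda\colon\ZZ(\Sigma)\to k$.
\end{Def}

\begin{Lem}\label{contractible}
The map $\lambda\colon\ZZ(\Sigma)\to k$ is a surjective quasi-isomorphism.
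\end{Lem}

\begin{proof}
By \eqref{induced}, the ambient complex is $\Map_G(X_\Sigma,\F(n))$. By Lemma \ref{acyclic} it has no cohomology in negative degrees, and $z\mapsto(\lambda(z_y))_y$ identifies its $\Hu^0$ with $\Map_G(X_\Sigma,k)$. The definition retains exactly the constant functions.
\end{proof}

Using \eqref{glue}, define $\ZZ(\Sigma)\otimes\ZZ(\Sigma')\to\ZZ(\Sigma'')$ by
$$(z\circ z')_{[y,y']}=z_y\circ z'_{y'},$$
where the right-hand side is the composite in $\F$ along $i$ and $j$. This is independent of the representative $(y,y')$, and $\lambda$ is multiplicative. Associativity and symmetry are inherited from $\F$. The unit belongs to the annulus of width zero; it assigns to $y$ the action on $Q$ of the holonomy across the annulus.

Isotopic diffeomorphisms fixing the boundary act in the same way on $Y_\Sigma$. Hence the complexes $\ZZ(\Sigma)$ form a local system on $\M((S))$. Put
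$$\OO_g((S))=C_*(\M_g((S));\ZZ),\qquad \OO=\bigoplus_g\OO_g,$$
where $C_*$ is the total complex of normalized singular chains. The compositions above and the Eilenberg-Zilber shuffle map make $\OO$ a cyclic dg operad.

For $z\in\ZZ(\Sigma)$ and $a_1,\dots,a_n\in\D$, define
\begin{equation}\label{Phi}
\Phi(z)(a_1,\dots,a_n)(x)=\sum_{\substack{y\in Y_\Sigma/G^n\\ h_0(y)=x^{-1}}}z_y\big(a_1(h_1y),\dots,a_n(h_ny)\big).
\end{equation}
Here $G^n$ acts at the inputs. Since $z$ and the $a_s$ are equivariant, each summand depends only on the orbit of $y$, and the result is equivariant in $x$.

\begin{Thm}\label{action}
The map $\lambda\colon\OO\to C_*(\M;k)$ is a surjective quasi-isomorphism of cyclic dg operads. Let the $0$-simplices of $\OO$ act by \eqref{Phi}, and the other simplices by zero. Then $\D\simeq\D^*(kG,kG)$, with the pairing \eqref{pairing}, is a cyclic $\OO$-algebra. The Hochschild cochain complex is stable under the action.
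\end{Thm}

\begin{proof}
The kernel of $\lambda$ consists of chains with coefficients in a local system of acyclic complexes, by Lemma \ref{contractible}. Filtering by the dimension of simplices shows that it is acyclic.

The map $\Phi$ commutes with the differential of $\ZZ(\Sigma)$. It is also invariant under parallel transport, so it kills the simplicial boundary of a $1$-simplex. Thus it is a chain map on $\OO$. It respects the unit, and its values preserve $\Map_G(G,I)$ by the definition of $\F$.

Sew the output of $\Sigma'$ to the input $i$ of $\Sigma$. By \eqref{glue}, we obtain representatives for $Y_{\Sigma''}$ modulo its input group as follows. First choose a representative $y$ for $Y_\Sigma$ modulo its input group. Then choose such a representative $y'$ for $Y_{\Sigma'}$ with $h_0(y')=h_i(y)^{-1}$. The resulting double sum shows that $\Phi(z\circ_iz')=\Phi(z)\circ_i\Phi(z')$. For simplices of positive total dimension both sides are zero.

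It remains to prove equivariance for all permutations of $S$. For $a_0,\dots,a_n\in\D$, consider
$$m=\sum_{y\in Y_\Sigma}y\otimes a_1(h_1y)\otimes\dots\otimes a_n(h_ny)\otimes a_0(h_0y)\in kY_\Sigma\otimes Q^{\otimes S}.$$
This is an invariant element of a free $kG^S$-module, on which $z$ is an invariant linear form. Write $a_0=N_Ga_0'$. By \eqref{induced}, $m$ is the norm under $G^S$ of
$$m'=\sum_{y\in X_\Sigma}y\otimes a_1(h_1y)\otimes\dots\otimes a_n(h_ny)\otimes a_0'(h_0y).$$
Comparing with \eqref{pairing} and \eqref{Phi}, we get
$$\langle\Phi(z)(a_1,\dots,a_n),a_0\rangle=z(m')=z(m)/|G^S|.$$
The last expression does not single out an element of $S$. This proves the theorem.
\end{proof}

\section{The Tate cochain complex as a subalgebra}

Let $\mathcal E((S))\subset\F((S))^G$ consist of the elements of negative degree and the cocycles of degree zero. This is a cyclic operad. By Lemma \ref{acyclic} with $X$ a point, $\lambda\colon\mathcal E\to\mathrm{Com}$ is a surjective quasi-isomorphism onto the commutative operad. So an $\mathcal E$-algebra is an algebra over any cofibrant $E_\infty$-operad. The complex $Q^G$ is a cyclic $\mathcal E$-algebra, by the last computation with $G^S/G$ in place of $Y_\Sigma$.

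For a normal subgroup $N$ of $G$, let $\D_N\subset\D$ consist of the functions supported on $N$. The pairing is perfect on $\D_N$, and $\D_{\{1\}}=\widehat C^*(G,k)$.

\begin{Thm}\label{sub}
\begin{enumerate}[(i)]
\item $\D_N$ is a cyclic $\OO_0$-subalgebra of $\D$. If $N\supset[G,G]$, it is a cyclic $\OO$-subalgebra.
\item The action of $\OO_0$ on $\widehat C^*(G,k)$ factors through a morphism of cyclic operads $\OO_0\to\mathcal E$, which lies over the augmentation $C_*(\M_0;k)\to\mathrm{Com}$.
\end{enumerate}
\end{Thm}

\begin{proof}
On a surface of genus $g$, the element $h_0(y)^{-1}$ is a product of $g$ commutators and of conjugates of $h_1(y),\dots,h_n(y)$. This gives (i).

The trivial functor $y_0\in Y_\Sigma$ is fixed by the diagonal subgroup $G$ and by all diffeomorphisms, and trivial functors glue to the trivial functor. Hence $z\mapsto z_{y_0}$ on $0$-simplices, extended by zero, is a morphism of cyclic operads $\OO_0\to\mathcal E$ compatible with $\lambda$. In genus zero, the functors with $h_1=\dots=h_n=1$ form the single $G^n$-orbit of $y_0$. So for inputs supported at $1$, formula \eqref{Phi} reduces to $z_{y_0}(a_1(1),\dots,a_n(1))$.
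\end{proof}

\begin{Rem}
Any cofibrant model for the chains of the framed little $2$-discs lifts along $\OO_0\to C_*(\M_0;k)$. It therefore acts on $\D^*(kG,kG)$ and preserves $\widehat C^*(G,k)$, as conjectured in \cite{LWZ}. By (ii), every class of positive degree in $\Hu_*(\M_0(n);k)$ acts by zero on $\tH^*(G,k)$. For $n=1$ this recovers the vanishing of the BV-operator, which is deduced in \cite[Appendix A]{LWZ} from a theorem of Karoubi.
\end{Rem}

\section{The formula for the operations}

We use the Farrell cohomology $\tH^*$ of groups of finite virtual cohomological dimension \cite[Chapter X]{Bro}. It is Tate cohomology for finite groups, and it agrees with ordinary cohomology in high degrees. It has cup products, and it has restrictions and corestrictions for subgroups of finite index.

Fix $\Sigma\in\M_g(n)$ with mapping class group $\Gamma$, and a finite free resolution $R\to k$ over $k\Gamma$. For $C\le G$, the tensor product of $R$ with the dual of $Q$ is a complete resolution for $C\times\Gamma$. Thus $\Hom_{k\Gamma}(R,Q^C)$ computes $\tH^*(C\times\Gamma,k)$. Evaluation on $w\in\Hu_i(\Gamma,k)$ defines the slant product
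$$\tH^*(C\times\Gamma,k)\to\tH^{*-i}(C,k),\qquad\xi\mapsto\xi/w .$$

Let $x_0,\dots,x_n\in G$ and $C_s=C_G(x_s)$. The group $K=C_0\times\dots\times C_n\times\Gamma$ acts on the finite set
$$Y(x)=\{y\in Y_\Sigma\mid h_0(y)=x_0^{-1},\ h_s(y)=x_s\text{ for }s\ge1\}.$$
Let $\Lambda_y$ be the stabilizer of $y$. By the freeness noted after \eqref{induced}, each projection $\Lambda_y\to C_s\times\Gamma$ is injective. Its image has finite index.

\begin{Thm}\label{formula}
Let $w\in\Hu_*(\Gamma,k)=\Hu_*(\M_g(n);k)$ and $\alpha_s\in\tH^*(C_s,k)$. The $x_0$-component of $w(\gamma_{x_1}\alpha_1,\dots,\gamma_{x_n}\alpha_n)$ is
$$\sum_{y\in Y(x)/K}\cor_{\Lambda_y}^{C_0\times\Gamma}\Big(\res^{C_1\times\Gamma}_{\Lambda_y}(\alpha_1\times1)\cup\dots\cup\res^{C_n\times\Gamma}_{\Lambda_y}(\alpha_n\times1)\Big)\Big/w .$$
\end{Thm}

\begin{proof}
By Lemma \ref{contractible}, the augmentation of $R$ lifts to a $\Gamma$-equivariant chain map $\zeta\colon R\to\ZZ(\Sigma)$. The complex $\OO_g(n)$ is homotopy equivalent to $R\otimes_{k\Gamma}\ZZ(\Sigma)$, and $\Phi$ factors through the augmentation of $R$. A diagonal of $R$ followed by $\mathrm{id}\otimes\zeta$ is inverse to $\lambda$ on homology. Hence, if $r\in R$ represents $w$, then $w$ acts by $\Phi(\zeta(r))$.

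Let $a_s\in Q^{C_s}$ represent $\alpha_s$, and put $f_y(r)=\zeta(r)_y(a_1,\dots,a_n)$. By \eqref{Phi}, the required component is the slant product with $w$ of
$$\sum_{y\in Y(x)/(C_1\times\dots\times C_n)}f_y .$$
For $\kappa=(g_0,\dots,g_n,\sigma)\in K$ we have $f_{\kappa y}=(g_0,\sigma)f_y$. So $f_y$ is $\Lambda_y$-invariant, and the $K$-orbit of $y$ contributes its corestriction to $C_0\times\Gamma$.

It remains to identify the class of $f_y$. Write $\Lambda=\Lambda_y$, and let $Q_s$ be $Q$ with $\Lambda$ acting through $C_s$. For every $s$ and every $k\Lambda$-module $M$, the complex $\Hom_{k\Lambda}(R,Q_s\otimes M)$ computes $\tH^*(\Lambda,M)$. Its subcomplex formed with $I$ computes $\Hu^*(\Lambda,M)$. A diagonal $R\to R^{\otimes(n+1)}$ and the $\Lambda$-map
$$\zeta(-)_y\colon R\otimes Q_1\otimes\dots\otimes Q_n\to Q_0$$
define products $\bigotimes_s\tH^*(\Lambda,M_s)\to\tH^*(\Lambda,\bigotimes_sM_s)$. The class of $f_y$ is the product, in this sense, of the classes $\res(\alpha_s\times1)$.

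These products commute with the connecting maps of $k$-split exact sequences in each variable. They are the cup products on ordinary cohomology, since $\zeta(-)_y$ restricts to a map of resolutions $R\otimes I^{\otimes n}\to I$ inducing the identity of $k$. Now use the sequences $0\to M'\to k\Lambda\otimes M\to M\to0$. Their middle terms have zero Farrell cohomology, even after tensoring with another module. With them we can shift each variable into degrees where Farrell and ordinary cohomology agree. So the products are the cup products in all degrees.
\end{proof}

\begin{Cor}\label{BV}
Let $k$ be a field. The pair of pants acts on $\tHH^*(kG,kG)$ by the cup product. The Dehn twist of the annulus acts by the BV-operator $\widehat\Delta$ of \cite{LWZ}, up to a sign depending only on the degree.
\end{Cor}

\begin{proof}
For the pair of pants, $X_\Sigma=G\times G$. Take $z$ constant on $X_\Sigma$, with value a cocycle $\mu\in\mathcal E(2)$ such that $\lambda(\mu)=1$. Then
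$$\Phi(z)(a,b)(x)=\sum_{x_1x_2=x}\mu(a(x_1),b(x_2)).$$
By the dimension shifting argument above, this is the cup product of $\tH^*(G,{}_ckG)$. It is the product of $\tHH^*(kG,kG)$ by \cite[Section 4]{Ng}.

For the annulus, $\Gamma=\Z$ and we may take $x_0=x_1=x$. The holonomy across the annulus identifies $Y(x)$ with $C=C_G(x)$, and a generator of $\Gamma$ multiplies it by $x$. There is one orbit, with stabilizer $\{(c,cx^m,m)\}$. So the operation is $\alpha\mapsto t_x^*(\alpha\times1)/[S^1]$, where $t_x$ is the automorphism $(c,m)\mapsto(cx^m,m)$ of $C\times\Z$. In positive degrees this is the description of the BV-operator proved in \cite{BKL}.

In degree zero the operation vanishes, as $\widehat\Delta$ does, because it preserves the Hochschild cochains. Finally, exchanging the two boundary circles fixes the Dehn twist. By cyclicity, the operation in negative degrees is therefore adjoint to the operation in positive degrees. The same holds for $\widehat\Delta$ by its definition.
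\end{proof}

\section{Power operations of positive genus}

From now on, $k$ is a field of characteristic $p>0$ and $E\ne1$ is an elementary abelian $p$-subgroup of $G$. We use two standard facts. First, $\Hu^j(E,k)=\tH^j(E,k)$ for $j\ge0$. Second, for $E'<E$ and any group $\Lambda$, corestriction from $E'\times\Lambda$ to $E\times\Lambda$ vanishes in ordinary cohomology with coefficients in a $k\Lambda$-module. Indeed, restriction is onto and the index is divisible by $p$.

Let $\Ub$ be a surface of genus $g\ge1$ with one boundary circle. Write $U$ for its interior, $\pi$ for its fundamental group, and $X=\Hom(\pi,G)$. Let $\partial=h_0^{-1}\colon X\to G$ be the boundary holonomy. Choose disjoint properly embedded arcs $l_1,\dots,l_{2g}$ that cut $U$ into a disc. Their dual classes $A_j\in\Hu^1(U;\Z)$ are dual to a free basis $b_1,\dots,b_{2g}$ of $\pi$.

The symmetric group $\mathfrak S_n$ acts freely on $\M_g(n)$. As for any operad with free symmetric group actions, evaluation on $a^{\otimes n}$ defines power operations. Thus a class $w\in\Hu_i(\M_g(n)/\mathfrak S_n;\sgn)$, where $\sgn$ is the sign representation over $k$, gives maps
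$$\tHH^d(kG,kG)\to\tHH^{nd-i}(kG,kG),\qquad\alpha\mapsto w(\alpha)\qquad(d\text{ odd}).$$

Let $\CC_n$ be the space of $n$-element subsets of $U$. Trivializing the tangent bundle of $U$ and removing small discs gives a map $\CC_n\to\M_g(n)/\mathfrak S_n$. Put
$$q=|E|,\qquad n=2g(q-1).$$
Let $\sigma\in\Hu^n(\CC_n;\sgn)$ be dual to the set of configurations with $q-1$ points on each arc. By Lemma \ref{conf} there is $w_g\in\Hu_n(\CC_n;\sgn)$ with $\langle\sigma,w_g\rangle=1$. We use the same letter for the resulting power operation.

For $e\in E$, pull back along the map $\Z\times E\to E$, $(m,v)\mapsto e^mv$. A class $\beta$ goes to $1\times\beta+A\times D_e\beta$, where $A$ generates $\Hu^1(\Z,\Z)$. This defines a graded derivation $D_e$ of $\Hu^*(E,k)$, additive in $e$. It sends $u\in\Hu^1(E,k)$ to $u(e)$ and kills the Bockstein of every $u\in\Hu^1(E,\mathbb F_p)$. Let $\Pol\subset\Hu^*(E,k)$ be the polynomial algebra generated by these Bocksteins if $p$ is odd, and the whole ring if $p=2$.

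\begin{Prop}\label{compute}
Suppose that $C_G(E)=E\times H$. Let $\alpha\in\Hu^*(G,k)$ have odd degree and restrict to $\beta\times1$ on $E\times H$. Suppose that $e\mapsto D_e\beta$ is an injection of $E$ into $\Pol$. Then for $x\in C_G(E)$, the $x$-component of $w_g(\gamma_1\alpha)$ restricts on $E$ to
$$\pm N_g(x)\Big(\prod_{1\ne e\in E}D_e\beta\Big)^{2g},$$
where $N_g(x)$ is the number of solutions of $[s_1,t_1]\cdots[s_g,t_g]=x$ in $H$.
\end{Prop}

\begin{proof}
Let $\Sigma$ be $\Ub$ with $n$ open discs removed. The space $\CC_n$ is a $K(\Br,1)$, and the braid group $\Br$ acts on $\ZZ(\Sigma)$, permuting the inputs. Choose a free resolution $R\to k$ over $k\Br$ and an equivariant lift $\zeta\colon R\to\ZZ(\Sigma)$. Let $a\in I^G$ represent $\alpha$.

Filling in the discs identifies $X$ with the set of $G^n$-orbits of functors with $h_1=\dots=h_n=1$. The group $\Br$ acts trivially on this set, because braids are isotopic to the identity of $\Ub$. As in the proof of Theorem \ref{formula}, we must take the slant product with $w_g$ of the cocycle
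$$r\mapsto\sum_{\rho\in X,\ \partial\rho=x}\zeta(r)_\rho(a,\dots,a).$$
Restrict it to $E\times\Br$. The non-trivial $E$-orbits in $X$ contribute corestrictions from proper subgroups, which vanish. There remain the homomorphisms $\rho\colon\pi\to E\times H$.

For such a $\rho$, the map $\zeta(-)_\rho\colon R\otimes I^{\otimes n}\to I$ is $(E\times\Br)$-equivariant and induces the identity of $k$. Here $E\times\Br$ acts on $I^{\otimes n}$ through $G\wr\mathfrak S_n$: the group $E$ acts diagonally, and a braid acts by its permutation and the holonomies of $\rho$ along its strands. The cocycle $a^{\otimes n}$ represents the external power $P_n(\alpha)\in\Hu^*(G\wr\mathfrak S_n,\sgn)$; see \cite{Ev} for this construction. By naturality, the term of $\rho$ is the pullback to $\CC_n\times BE$ of $P_n(f_\rho^*\alpha)$, where $f_\rho\colon U\times BE\to BG$ is induced by $\rho$ and the inclusion of $E$. If $e_j$ is the $E$-component of $\rho(b_j)$, then
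$$f_\rho^*\alpha=1\times\beta+\sum_{j=1}^{2g}A_j\times D_{e_j}\beta .$$

Expand the $n$-th tensor power of this sum. We obtain one term for each decomposition $n=m_0+\dots+m_{2g}$. It is the transfer of
$$P_{m_0}(1\times\beta)\prod_{j\ge1}P_{m_j}(A_j\times D_{e_j}\beta)$$
along the covering of $\CC_n$ by configurations with $m_j$ points of colour $j$. The factor indexed by $j$ is pulled back from $\CC_{m_j}\times BE$.

We need the K\"unneth component in $\Hu^n(\CC_n;\sgn)\otimes\Hu^*(E,k)$. By Lemma \ref{conf}, $\Hu^i(\CC_m;\sgn)=0$ for $i>m$. So only the component of degree $m_j$ on $\CC_{m_j}$ contributes. For $j\ge1$ we have $P_m(A_j\times D_e\beta)=\pm P_m(A_j)P_m(D_e\beta)$. The external power of a Thom class is a Thom class, so $P_m(A_j)$ is dual to the set of configurations lying on $l_j$. It already has degree $m$. The relevant component is therefore $\pm P_m(A_j)\times(D_e\beta)^m$. It follows that the term indexed by $m=(m_0,\dots,m_{2g})$ contributes
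$$\kappa_m\prod_{j\ge1}(D_{e_j}\beta)^{m_j},$$
where $\kappa_m$ does not depend on $\rho$. For $m=(0,q-1,\dots,q-1)$ we have $\kappa_m=\pm\sigma\times1$.

The condition $\partial\rho=x$ involves only the $H$-component of $\rho$. So each $(e_j)\in E^{2g}$ occurs $N_g(x)$ times. The polynomial $F(T)=\prod_{e\in E}(T-D_e\beta)$ is additive, since its roots form a subgroup of the domain $\Pol$. Hence $F'(T)$ is the constant $\pm\prod_{e\ne1}D_e\beta$. Expanding $F'/F=\sum_e(T-D_e\beta)^{-1}$ in powers of $T^{-1}$ gives
$$\sum_e(D_e\beta)^m=0\quad(0\le m<q-1),\qquad\sum_e(D_e\beta)^{q-1}=\pm\prod_{e\ne1}D_e\beta .$$
Since $n=2g(q-1)$, only $m=(0,q-1,\dots,q-1)$ survives the summation. Evaluation on $w_g$ gives the result.
\end{proof}

\begin{Thm}\label{power}
Suppose that $p\nmid|C_G(E):E|$. Then there is $\alpha\in\Hu^*(G,k)$ such that $w_g(\gamma_1\alpha)\ne0$ in $\tHH^*(kG,kG)$ for every $g\ge1$.
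\end{Thm}

\begin{proof}
By the Schur-Zassenhaus theorem, $C_G(E)=E\times H$ with $p\nmid|H|$. So every class on $C_G(E)$ has the form $\beta\times1$. Since $\sum_xN_g(x)=|H|^{2g}$, some $N_g(x)$ is non-zero in $k$. It suffices to find a class $\alpha$ as in Proposition \ref{compute}.

Let $c\in\Pol$ be the product of all non-zero linear forms defined over $\mathbb F_p$, that is, the top Dickson invariant. Write $\partial_e$ for the derivative in the direction $e$. If $e\ne1$, choose such a form $v$ with $v(e)\ne0$. It divides $c$ exactly $p-1$ times, so $\partial_ec\ne0$. For $p=2$, put $\theta=c$. For $p$ odd, put $\theta=\sum_iu_i\,\partial c/\partial v_i$, where the $u_i$ form a basis of $\Hu^1(E,\mathbb F_p)$ and $v_i$ is the Bockstein of $u_i$. In both cases $\theta$ has odd degree, is invariant under $\mathrm{Aut}(E)$, and satisfies $D_e\theta=\partial_ec$.

The group $W=N_G(E)/C_G(E)$ acts faithfully on $\Pol$. By Dedekind's lemma there is a homogeneous $b\in\Pol$ with $f=\sum_{\nu\in W}\nu(b)\ne0$. Put $\alpha=\cor_E^G(b^p\theta)$. In the double coset formula only the cosets in $N_G(E)$ contribute, so $\beta=\res_E\alpha=|H|f^p\theta$. Then $D_e\beta=|H|f^p\partial_ec$ is a non-zero element of $\Pol$ for every $e\ne1$.
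\end{proof}

The hypothesis holds if the Sylow $p$-subgroups of $G$ are non-trivial and elementary abelian. It also holds for every symmetric group $\mathfrak S_m$ with $m\ge p$: take $E$ generated by $\lfloor m/p\rfloor$ disjoint $p$-cycles.

\begin{Cor}\label{sharp}
For every prime $p$ there is a finite group $G$ such that, for every $g\ge1$, the subspace $\tH^*(G,k)\subset\tHH^*(kG,kG)$ is not stable under the power operations of genus $g$.
\end{Cor}

\begin{proof}
Choose a prime $\ell\equiv1\pmod p$. Let $H$ be the affine group of the line over $\mathbb F_\ell$, and let $G=E\times H$ with $E=\Z/p$. Take $\alpha=u\times1$ with $0\ne u\in\Hu^1(E,k)$. Once the linear parts of $2g$ affine maps are fixed, their product of commutators is a linear function of their translation parts. This function is non-zero unless all the linear parts are $1$. So for a translation $x\ne1$,
$$N_g(x)=\big((\ell-1)^{2g}-1\big)\ell^{2g-1}\equiv-1\pmod p.$$
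By Proposition \ref{compute}, the $x$-component of $w_g(\gamma_1\alpha)$ is not zero.
\end{proof}

\begin{Ex}
Let $G=\mathfrak S_3$ and $p=3$, the case studied in \cite[Section 7]{LWZ}. Then $\tH^*(G,k)=k[\xi]/(\xi^2)\otimes k[z^{\pm1}]$, where $\xi$ and $z$ restrict to $uv$ and $v^2$ on $E=\Z/3$. Here $H=1$, and restriction to $E$ detects both non-zero summands of the additive decomposition. Proposition \ref{compute} gives $w_g(\xi)=\pm z^{2g}$. Thus an operation of genus $g$ takes a class of square zero to a unit.
\end{Ex}

\section{Non-triviality for arbitrary groups}

The method of Section 5 does not work for all groups. For $G=\Z/p^2$, the class $f_\rho^*\alpha$ depends only on $\rho$ modulo $p$, so the sum over $\rho$ vanishes. We therefore take secondary and higher operations into account.

Let $\mathcal P$ be the dg category of finite sets with morphisms
$$\mathcal P(T,T')=\bigoplus_{f\colon T\to T'}\ \bigotimes_{t\in T'}\OO_0(f^{-1}(t)).$$
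Then $T\mapsto\OO_g(T)$ is a right $\mathcal P$-module, and an $\OO$-algebra $V$ gives a left module $V^\otimes\colon T\mapsto V^{\otimes T}$. The operations of genus $g$ assemble to a map
$$\Theta_g\colon\OO_g\otimes^{\mathbb L}_{\mathcal P}V^\otimes\to V,$$
whose source is the two-sided bar construction. It is natural in $V$, and its source preserves quasi-isomorphisms. Hence it vanishes on cohomology whenever $V$ is quasi-isomorphic to an $\OO$-algebra on which $\OO_g$ acts by zero.

Recall that $O^p(C)$ is the smallest normal subgroup of a finite group $C$ whose index is a power of $p$. The group $C$ is \emph{$p$-nilpotent} if $p\nmid|O^p(C)|$.

\begin{Thm}\label{derived}
Suppose that $C_G(E)$ is $p$-nilpotent for some elementary abelian $p$-subgroup $E\ne1$. Then for $V=\D$ and every $g\ge1$, the map $\Theta_g$ is non-zero on cohomology.
\end{Thm}

\begin{Cor}\label{odd}
Let $p$ be odd and $g\ge1$. Then $\D^*(kG,kG)$ is quasi-isomorphic to an $\OO$-algebra on which $\OO_g$ acts by zero if and only if $p\nmid|G|$.
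\end{Cor}

\begin{proof}
If $p\nmid|G|$, then $\D$ is acyclic. Otherwise take $E$ maximal. Every element of order $p$ in $C_G(E)$ lies in $E$, and so is central. For odd $p$ such a group is $p$-nilpotent, by It\^o's theorem \cite[IV.5.5]{Hu}. Now apply Theorem \ref{derived}.
\end{proof}

Let $B$ be the $p$-completion of $BG$. Its homotopy groups are finite $p$-groups, and $\pi_1B=G/O^p(G)$. We use three known results.
\begin{enumerate}[(a)]
\item The map $C_G(E)\times E\to G$ induces an equivalence from the $p$-completion of $BC_G(E)$ to the component of the inclusion in $\Map(BE,B)$ \cite[Proposition 2.1]{BLO}.
\item Let $Y$ have finitely many components, with finite $p$-groups as homotopy groups. Then pairwise non-homotopic maps $BE\to Y$ induce linearly independent maps in mod $p$ cohomology. This combines Lannes' theorem that they induce distinct maps of unstable algebras with his linearization principle \cite{Ln,Sc}.
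\item Consider a homotopy pullback of spaces of finite $\mathbb F_p$-type over a connected base whose fundamental group is a finite $p$-group. Its mod $p$ cochains are computed by the cochains of the geometric cobar construction. This is the convergence of the Eilenberg-Moore spectral sequence \cite{Dw,Sh}.
\end{enumerate}

The complex $\Map_G(X,I)$ computes $\Hu^*(\Map(\Ub,BG);k)$. Define a chain map
$$\partial_*\colon\Map_G(X,I)\to\D,\qquad(\partial_*f)(x)=\sum_{\partial\rho=x}f(\rho).$$

\begin{Lem}\label{image}
On cohomology, the image of $\Theta_g$ contains the image of
$$\Hu^*(\Map(\Ub,B);k)\to\Hu^*(\Map(\Ub,BG);k)\xrightarrow{\ \partial_*\ }\tHH^*(kG,kG).$$
\end{Lem}

\begin{proof}
Regard $\Ub$ as a point of $\M_g(0)$. Let $\mathcal V$ be the poset of finite collections of disjoint, holomorphically parametrized closed discs in $U$. Here $V\le V'$ if every disc of $V$ is either a disc of $V'$ or lies in the interior of one. We also write $V$ for the union of its discs. Let $\mathcal V^+$ be $\mathcal V$ with $\Ub$ added as a largest element. Consider the map
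\begin{equation}\label{assembly}
\hocolim_{V\in\mathcal V}C^*(\Map(V,BG))\to C^*(\Map(\Ub,BG)).
\end{equation}

{\it Step 1. Classes pulled back from $\Map(\Ub,B)$ lie in the image of \eqref{assembly}.}
This is the usual computation of the factorization homology of a cochain algebra (cf.\ \cite[Section 5]{AF}). For a space $W$, put
$$\mathbf H(W)=C_*(W^\bullet)\otimes^{\mathbb L}_{\mathrm{Fin}}C^*(B^\bullet),$$
where $\mathrm{Fin}$ is the category of finite sets. The evaluation maps $\Map(W,B)\times W^T\to B^T$ give a natural map $\mathbf H(W)\to C^*(\Map(W,B))$.

The surface $\Ub$ is homotopy equivalent to the double mapping cylinder of finite sets $\{1\}\leftarrow\{1,\dots,4g\}\to\{1,\dots,2g\}$. Let $W_\bullet$ be the corresponding simplicial bar construction. The functors $T\mapsto W_j^T$ are representable, so $\mathbf H(\Ub)$ is quasi-isomorphic to the total complex of $C^*(B^{W_\bullet})$. The cosimplicial space $B^{W_\bullet}$ is the geometric cobar construction of $B\to B^{4g}\leftarrow B^{2g}$. By (c), $\mathbf H(\Ub)\to C^*(\Map(\Ub,B))$ is a quasi-isomorphism.

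For a finite subset of $U$, the $V\in\mathcal V$ containing it in their interior form a codirected poset. By the Seifert-van Kampen theorem of \cite[Theorem A.3.1]{Lu}, the map $\hocolim_VV^T\to\Ub^T$ is then a weak equivalence for each $T$. Hence $\hocolim_V\mathbf H(V)\to\mathbf H(\Ub)$ is a quasi-isomorphism. So the analogue of \eqref{assembly} for $B$ is onto in cohomology. Step 1 follows by naturality in $BG\to B$.

{\it Step 2. On cohomology, the composite of \eqref{assembly} with $\partial_*$ factors through $\Theta_g$.}
For $V\le V'$ with $V\in\mathcal V$ and $V'\in\mathcal V^+$, remove the interior of $V$ from $V'$. This leaves one surface in each component of $V'$; a common disc leaves an annulus of width zero. Let $\mathcal A(V,V')$ be the tensor product of the complexes $\ZZ$ of these surfaces, and put $\mathcal A(\Ub,\Ub)=k$. Sewing makes $\mathcal A$ a dg category. It is quasi-equivalent to $k\mathcal V^+$ by Lemma \ref{contractible}.

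For $V\in\mathcal V^+$, let $\Bun(V)$ be the groupoid of functors from the full fundamental groupoid of $V$ to $G$. Its nerve is a model for $\Map(V,BG)$, naturally in $V$. The trivial representation of $\Bun(V)$ has two injective resolutions. One is the cobar resolution $K_V$. It is strictly functorial in $V$, and its invariants are the cochains of the nerve. The other, $J_V$, is the tensor product of copies of $I$, one at the base point of each boundary circle of $V$. Its invariants are $(I^G)^{\otimes\pi_0V}$ for $V\in\mathcal V$, and $\Map_G(X,I)$ for $V=\Ub$.

Restrict an element of $\mathcal A(V,V')$ to the functors $y$ with trivial holonomy around the discs of $V$. These are the bundles on $V'$ trivialized at the base points. We thus obtain a map of representations from the pullback of $J_V$ to $J_{V'}$, compatibly with composition.

Let $\mathcal K$ be the dg category whose objects are all the $J_V$ and $K_V$. There are morphisms from a resolution over $V$ to one over $V'$ only if $V\le V'$. They are the maps of representations of $\Bun(V')$ of negative degree, together with the chain maps of degree zero that induce a constant scalar on $k$. By injectivity, each of these complexes is quasi-isomorphic to $k$. So the functors
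$$\mathcal A\xrightarrow{\ J\ }\mathcal K\xleftarrow{\ K\ }k\mathcal V^+$$
are quasi-equivalences, and they remain so when the objects over $\Ub$ are removed. Taking invariants is a $\mathcal K$-module. It follows that \eqref{assembly} is isomorphic in the derived category to
$$\mathcal A(-,\Ub)\otimes^{\mathbb L}_{\mathcal A|_{\mathcal V}}(I^G)^\otimes\to\Map_G(X,I),$$
with the canonical identification of the targets.

By \eqref{Phi}, the composite of this map with $\partial_*$ is given by the operations $\Phi$. The inclusions of $0$-simplices give maps $\mathcal A|_{\mathcal V}\to\mathcal P$ and $\mathcal A(-,\Ub)\to\OO_g$. Together with $I^G\subset\D$, they factor the composite through $\Theta_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{derived}]
Put $C=C_G(E)$. Let $f\in\Hu^*(\Map(\Ub,B);k)$. Apply the map of Lemma \ref{image}, then the chain map $\D\to Q^G$, $a\mapsto\sum_xa(x)$, and then restriction to $E$. The result is a sum over the $E$-orbits of $X$, and the non-trivial orbits again contribute zero. So it equals
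\begin{equation}\label{sum}
\sum_{\rho\in\Hom(\pi,C)}\iota_\rho^*f\in\Hu^*(E,k)=\tH^{\ge0}(E,k),
\end{equation}
where $\iota_\rho\colon BE\to\Map(\Ub,B)$ is adjoint to $\Ub\times BE\xrightarrow{f_\rho}BG\to B$.

Let $\iota_1$ correspond to the trivial homomorphism. By (a), $\iota_\rho$ is homotopic to $\iota_1$ if and only if $\rho$ induces a null-homotopic map from $\Ub$ to the $p$-completion of $BC$. Since $\Ub$ is homotopy equivalent to a wedge of circles, this means that $\rho(\pi)\subset O^p(C)$. The homotopy class of $\iota_1$ therefore occurs $|O^p(C)|^{2g}$ times in \eqref{sum}. This number is prime to $p$. By (b), the sum is non-zero for some $f$, and Lemma \ref{image} completes the proof.
\end{proof}

\begin{Rem}
For $p=2$ the hypothesis of Theorem \ref{derived} can fail in a group of even order, for example in $\mathrm{SL}_2(\mathbb F_3)$. We do not know whether $\Theta_g$ vanishes in that case.
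\end{Rem}

\appendix
\section{The top cohomology of configuration spaces}

We keep the notation of Section 5, with $n$ arbitrary. Let $L$ be the integral sign local system on $\CC_n$. For $m_1+\dots+m_{2g}=n$, the configurations with $m_j$ points on $l_j$ form a properly embedded open $n$-cell in the oriented $2n$-manifold $\CC_n$. The coorientations of the arcs give it a dual class $\sigma(m)\in\Hu^n(\CC_n;L)$. The ranks in the next lemma are known from \cite{BCT}; we include a proof because we need the basis.

\begin{Lem}\label{conf}
We have $\Hu^i(\CC_n;\sgn)=0$ for $i>n$, and the classes $\sigma(m)$ form a basis of $\Hu^n(\CC_n;\sgn)$.
\end{Lem}

\begin{proof}
By universal coefficients, it suffices to prove this for $L$. Stratify the complement of the cells above by the number $j\ge1$ of points off the arcs. A stratum is a disjoint union of products of an open $(n-j)$-cell with the configuration space of $j$ points in the plane. The latter is a union of Fox-Neuwirth cells \cite{FN}, all of dimension greater than $j$. So the complement has no Borel-Moore homology in degrees at most $n$. By the long exact sequence and Poincar\'e duality, $\Hu^i(\CC_n;L)=0$ for $i>n$, and the $\sigma(m)$ generate $\Hu^n(\CC_n;L)$.

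On the ordered configuration space, $\sigma(m)$ pulls back to the sum of all products $A_{j_1}\times\dots\times A_{j_n}$ in which each $j$ occurs $m_j$ times. Every primitive class $v\in\Hu_1(U;\Z)$ is represented by a simple closed curve \cite[Proposition 6.2]{FM}. Taking $n$ parallel copies gives an $n$-torus of ordered configurations, on which $\sigma(m)$ has the value
$$\pm\frac{n!}{\prod_jm_j!}\prod_jA_j(v)^{m_j}.$$
These functions of $v$ are linearly independent over $\Z$. Hence so are the $\sigma(m)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} D. Ayala and J. Francis, Factorization homology of topological manifolds. J. Topol. 8 (2015), 1045--1084.
\bibitem{BKL} D. Benson, R. Kessar and M. Linckelmann, On the BV structure of the Hochschild cohomology of finite group algebras. Pacific J. Math. 313 (2021), 1--44.
\bibitem{Bi} X. Bian, L. Li, Y. Liu, T. Wang, Z. Wang and G. Zhou, $A_\infty$-structures on the additive decomposition of the Tate-Hochschild cohomology of a finite group algebra. arXiv:2601.00351.
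\bibitem{BCT} C.-F. B\"odigheimer, F. Cohen and L. Taylor, On the homology of configuration spaces. Topology 28 (1989), 111--123.
\bibitem{BR} C. Brav and N. Rozenblyum, The cyclic Deligne conjecture and Calabi-Yau structures. arXiv:2305.10323.
\bibitem{BLO} C. Broto, R. Levi and B. Oliver, Homotopy equivalences of $p$-completed classifying spaces of finite groups. Invent. Math. 151 (2003), 611--664.
\bibitem{Bro} K. S. Brown, Cohomology of Groups. Springer, 1982.
\bibitem{CM} D. Chataur and L. Menichi, String topology of classifying spaces. J. Reine Angew. Math. 669 (2012), 1--45.
\bibitem{Co} K. Costello, Topological conformal field theories and Calabi-Yau categories. Adv. Math. 210 (2007), 165--214.
\bibitem{Dw} W. G. Dwyer, Strong convergence of the Eilenberg-Moore spectral sequence. Topology 13 (1974), 255--265.
\bibitem{Ev} L. Evens, The Cohomology of Groups. Oxford University Press, 1991.
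\bibitem{FM} B. Farb and D. Margalit, A Primer on Mapping Class Groups. Princeton University Press, 2012.
\bibitem{FN} R. Fox and L. Neuwirth, The braid groups. Math. Scand. 10 (1962), 119--126.
\bibitem{GGW} Y. Gao, Z. Gao and Z. Wang, Tate-Hochschild complexes and Calabi-Yau structures. arXiv:2612.28159.
\bibitem{Ge} E. Getzler, Batalin-Vilkovisky algebras and two-dimensional topological field theories. Comm. Math. Phys. 159 (1994), 265--285.
\bibitem{GK} E. Getzler and M. Kapranov, Cyclic operads and cyclic homology. In: Geometry, Topology, and Physics, International Press, 1995, 167--201.
\bibitem{HL} R. Hepworth and A. Lahtinen, On string topology of classifying spaces. Adv. Math. 281 (2015), 394--507.
\bibitem{Hu} B. Huppert, Endliche Gruppen I. Springer, 1967.
\bibitem{Ka} R. Kaufmann, A proof of a cyclic version of Deligne's conjecture via cacti. Math. Res. Lett. 15 (2008), 901--921.
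\bibitem{Lah} A. Lahtinen, Higher operations in string topology of classifying spaces. arXiv:1502.04141.
\bibitem{Lg} M. Langer, Dyer-Lashof operations on Tate cohomology of finite groups. Algebr. Geom. Topol. 12 (2012), 829--865.
\bibitem{Ln} J. Lannes, Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire. Publ. Math. IH\'ES 75 (1992), 135--244.
\bibitem{LWZ} Y. Liu, Z. Wang and G. Zhou, The Batalin-Vilkovisky structure on the Tate-Hochschild cohomology ring of a group algebra. arXiv:1901.03224.
\bibitem{Lu} J. Lurie, Higher Algebra. 2017.
\bibitem{Ng} V. C. Nguyen, The Tate-Hochschild cohomology ring of a group algebra. arXiv:1212.0774.
\bibitem{RW} M. Rivera and Z. Wang, Singular Hochschild cohomology and algebraic string operations. J. Noncommut. Geom. 13 (2019), 297--361.
\bibitem{Sc} L. Schwartz, Unstable Modules over the Steenrod Algebra and Sullivan's Fixed Point Set Conjecture. University of Chicago Press, 1994.
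\bibitem{Se} G. Segal, The definition of conformal field theory. In: Topology, Geometry and Quantum Field Theory, Cambridge University Press, 2004, 421--577.
\bibitem{Sh} B. Shipley, Convergence of the homology spectral sequence of a cosimplicial space. Amer. J. Math. 118 (1996), 179--207.
\bibitem{SW} S. F. Siegel and S. J. Witherspoon, The Hochschild cohomology ring of a group algebra. Proc. London Math. Soc. 79 (1999), 131--157.
\bibitem{Ta} H. Tamanoi, Stable string operations are trivial. arXiv:0809.4561.
\bibitem{TZ} T. Tradler and M. Zeinalian, On the cyclic Deligne conjecture. J. Pure Appl. Algebra 204 (2006), 280--299.
\bibitem{WW} N. Wahl and C. Westerland, Hochschild homology of structured algebras. Adv. Math. 288 (2016), 240--307.
\bibitem{Wa} Z. Wang, Gerstenhaber algebra and Deligne's conjecture on the Tate-Hochschild cohomology. Trans. Amer. Math. Soc. 374 (2021), 4537--4577.
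\end{thebibliography}

\end{document}
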